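\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repB}{Theorem \ref{thm:B}}
\newtheorem*{repC}{Theorem \ref{thm:C}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\cSR}{\mathcal{SR}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tdeg}{top}

\title[Degree bounds for harmonic differential forms]
{An elementary proof of the bi-degree bounds for harmonic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
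Swanson and Wallach determined the bi-degrees in which the super coinvariant
algebra of $G(m,1,n)$ is non-zero. We give a short proof of their theorem
directly from the definitions. The upper bound comes from an induction that sets
one variable at a time equal to zero or to a multiple of another, and the lower
bound comes from one explicit monomial. No Gr\"obner bases, regular sequences or
structure theorems of invariant theory are used. With the help of Steinberg's
theorem, the same induction also gives their description of the top total degree
for $G(m,p,n)$, and extends it to the case $m=p$ which they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of results}

The harmonic polynomials of the symmetric group $\fS_n$ occupy the degrees
$0,1,\ldots,\binom n2$. For harmonic differential $k$-forms the range is shorter:
the degree of the coefficients stops at $\binom n2-\binom{k+1}2$. Wallach
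\cite{Wallach} proved this, confirming a consequence of a conjecture of Zabrocki.
Swanson and Wallach \cite{SW2} then found the corresponding range for every group
$G(m,1,n)$. This note contains the following.
\begin{enumerate}
\item A proof of the sharp bi-degree bounds for $G(m,1,n)$ that quotes no earlier
result (Theorem~\ref{thm:B}). It occupies Sections~\ref{sec:weights}
and~\ref{sec:bidegree}.
\item A determination of the top total degree component for all $G(m,p,n)$
(Theorem~\ref{thm:C} and Remark~\ref{rem:222}). The proof of (1) does not depend
on this part.
\end{enumerate}

\subsection{Super coinvariants and harmonic forms}

Fix positive integers $m,p,n$ with $p\mid m$. Let $K\subset\mathbb C$ be a field
which is stable under conjugation and contains the $m$th roots of unity. Put
$S=K[x_1,\ldots,x_n]$, and let $\Omega$ be obtained from $S$ by adjoining
anti-commuting variables $\theta_1,\ldots,\theta_n$. An element of $x$-degree $i$
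and $\theta$-degree $k$ has \emph{bi-degree} $(i,k)$ and \emph{total degree} $i+k$.
The group $G=G(m,p,n)$ acts on $\Omega$ by the substitutions
\[
x_a\mapsto\zeta_ax_{\sigma(a)},\qquad\theta_a\mapsto\zeta_a\theta_{\sigma(a)},
\]
where $\sigma\in\fS_n$, $\zeta_a^m=1$ and $(\zeta_1\cdots\zeta_n)^{m/p}=1$. Let
$\cJ_G\subset\Omega$ be the ideal generated by the bi-homogeneous invariants of
positive total degree, and let $\cI_G=\cJ_G\cap S$. The \emph{super coinvariant
algebra} is $\cSR_G=\Omega/\cJ_G$.

Given $\omega\in\Omega$, form the operator $\partial_\omega$ by conjugating the
coefficients, reversing the order of the $\theta$'s, and substituting the partial
derivative $\partial_{x_a}$ for $x_a$ and the interior product
$\partial_{\theta_a}$ for $\theta_a$. The \emph{harmonic forms} are
\[
\cSH_G=\{\eta\in\Omega:\partial_\omega\eta=0\text{ for all }\omega\in\cJ_G\}.
\]
The constant term of $\partial_\omega\eta$ is a positive-definite Hermitian form on
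$\Omega$. For this form the monomials are orthogonal, $\partial_\omega$ is adjoint
to left multiplication by $\omega$, and $\cSH_G=\cJ_G^\perp$. So the components
$\cSH_G^{i,k}$ and $\cSR_G^{i,k}$ of bi-degree $(i,k)$ have the same dimension.

We use the following abbreviations throughout:
\[
y_a=x_a^m,\qquad P_r=y_1^r+\cdots+y_n^r,\qquad
N_n=\sum_{a=1}^n(ma-1)=m\binom n2+(m-1)n.
\]

\subsection{Bi-degree bound results}

The main theorem is \cite[Thm.~1.12]{SW2}.

\begin{theorem}[Swanson--Wallach]\label{thm:B}
For $G=G(m,1,n)$ and integers $i,k\ge0$,
\[
\cSH_G^{i,k}\ne0\quad\Longleftrightarrow\quad i+k+m\binom k2\le N_n.
\]
\end{theorem}

The original proof of the upper bound uses the Gr\"obner and Artin bases of
$S/\cI_G$, a double induction showing that the partial derivatives of a complete
symmetric polynomial in the $y_a$ have no non-trivial common zero, and the Hilbert
series of the resulting regular sequence. Sharpness is deduced from the
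classification of semi-invariant forms in \cite{SW1}. The theorem now also follows
from the full Hilbert series of $\cSR_G$, computed by Rhoades--Wilson \cite{RW} for
$m=1$, by Bhattacharya \cite{Bha} for $m=2$, and by Bhattacharya--Rhoades \cite{BR}
in general. Those computations give much more information, and they rest on regular
sequences and colon ideals.

Our upper bound has two steps. A single linear combination of invariant $1$-forms
shows that certain products of linear forms annihilate
$\theta_{n-k+1}\cdots\theta_n$ in $\cSR_G$. We then set these linear factors to
zero one at a time. Doing so turns power sums into power sums with positive
weights in fewer variables, so an induction goes through once weights are allowed.

Several ingredients have precedents. Filtering by linear factors is the
deletion--restriction method applied to Hessenberg cohomology rings by
Harada--Horiguchi--Murai--Precup--Tymoczko \cite{HHMPT} and to superspace by
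Angarone--Commins--Karn--Murai--Rhoades \cite{ACKMR}. Those works identify the
successive quotients exactly, whereas we need only the obvious surjections onto
them. For $m=1$, products like \eqref{eq:q} below appear among the generators in
\cite{ACKMR}, and sums like \eqref{eq:sum} among those of
Abe--Harada--Horiguchi--Masuda \cite{AHHM}. The reduction to a single monomial in
the $\theta$'s is from \cite{Wallach}. Our lower bound is a dual form of the
coefficient computation in \cite[\S5]{Wallach}, and it uses the adjoints of the
generalized exterior derivatives of \cite{Wallach,SW1}.

\subsection{Total degree bound results}

Let $\dif=\sum_a\theta_a\partial_{x_a}$ be the exterior derivative, and let
\[
\Delta_G=(x_1\cdots x_n)^{m/p-1}\prod_{a<b}(y_b-y_a).
\]

\begin{theorem}\label{thm:C}
Let $G=G(m,p,n)\ne G(2,2,2)$. The total degrees occurring in $\cSH_G$ are exactly
$0,1,\ldots,\deg\Delta_G$, and the component of total degree $\deg\Delta_G$ is
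spanned by $\Delta_G$ and $\dif\Delta_G$.
\end{theorem}

When $p\ne m$ or $p=1$ this is \cite[Thm.~1.15]{SW2}. The case $m=p>1$, which
includes type $D$, was left open there, and we have not found it elsewhere.
Together with Remark~\ref{rem:222}, it proves the Total Degree Bounds Conjecture
\cite[Conj.~1.16]{SW2} for the whole family $G(m,p,n)$. We do not treat the
exceptional groups.

\subsection{Paper organization}

Section~\ref{sec:weights} carries out the induction on weighted power sums.
Section~\ref{sec:bidegree} proves Theorem~\ref{thm:B}, and
Section~\ref{sec:total} proves Theorem~\ref{thm:C}.

\section{Weighted power sums}\label{sec:weights}

For a homogeneous ideal $\fa\subset S$, let $\tdeg\fa$ be the supremum of the
degrees in which $S/\fa$ is non-zero, with $\tdeg S=-\infty$.

\begin{lemma}\label{lem:filter}
If $\fa$ contains a product $L_1\cdots L_s$ of linear forms, then
\[
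\tdeg\fa\le\max_{1\le t\le s}\bigl(t-1+\tdeg(\fa+\langle L_t\rangle)\bigr).
\]
\end{lemma}

\begin{proof}
The ideals $\fa+\langle L_1\cdots L_t\rangle$ for $0\le t\le s$ descend from $S$ to
$\fa$. The $t$th successive quotient is generated by $L_1\cdots L_{t-1}$, which has
degree $t-1$, and is annihilated by $\fa+\langle L_t\rangle$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $0\le l\le n$ and $c\ge0$ be integers, and let $w_1,\ldots,w_n$ be positive
integers. Suppose a homogeneous ideal $\fa\subset S$ contains
$w_1y_1^r+\cdots+w_ny_n^r$ for all $r\ge1$, and also contains
\begin{equation}\label{eq:q}
q_a=x_a^c\prod_{j\le l}(y_a-y_j)\qquad\text{for }l<a\le n.
\end{equation}
Then, with $k=n-l$,
\begin{equation}\label{eq:bound}
\tdeg\fa\le N_l+k(ml+c-1)=N_n+ck-m\binom{k+1}2.
\end{equation}
\end{lemma}

\begin{proof}
The equality holds because $N_n-N_l=\sum_{j=1}^k(ml+mj-1)$. We prove the inequality
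by induction on $n$, the case $n=0$ being trivial. Let $n\ge1$ and
$l'=\min(l,n-1)$.

If $l<n$, put $q=q_n$ and $s=ml+c$. If $l=n$, put $s=mn$ and
$F(t)=\prod_{j<n}(t-y_j)$, and let
\begin{equation}\label{eq:sum}
q=y_nF(y_n)=\frac1{w_n}\sum_{a=1}^nw_ay_aF(y_a).
\end{equation}
Expanding $F$ in powers of $t$ writes the last sum as an $S$-linear combination of
the weighted power sums. So in both cases $q\in\fa$, and $q$ is a product of $s$
linear forms, each equal to $x_n$ or to $x_n-\zeta x_j$ with $j\le l'$ and
$\zeta^m=1$. (If $s=0$, then $\fa=S$ and we are done.)

Let $L$ be one of these factors, and identify $S/\langle L\rangle$ with
$K[x_1,\ldots,x_{n-1}]$. Then $y_n$ becomes $0$ or $y_j$. In the weighted power
sums, the weight $w_n$ is therefore discarded or added to $w_j$. The $q_a$ with
$a<n$ do not involve $x_n$ and are unchanged. Thus the image of $\fa$ satisfies the
hypotheses with $(n-1,l')$ in place of $(n,l)$. In both cases the bound
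$N_l+(n-l)(ml+c-1)$ exceeds the bound for $(n-1,l')$ by exactly $s-1$, so
Lemma~\ref{lem:filter} completes the induction.
\end{proof}

\begin{example}
Take $m=1$, $n=4$, $l=2$ and $c=0$. We eliminate $x_4,x_3,x_2,x_1$ in turn, using
$(x_4-x_1)(x_4-x_2)$, $(x_3-x_1)(x_3-x_2)$, $x_2(x_2-x_1)$ and $x_1$. Each product
contributes one less than its degree, so $\tdeg\fa\le1+1+1+0=3$. This is the top
$x$-degree of a harmonic $2$-form for $\fS_4$.
\end{example}

\section{Bi-degree bounds for $G(m,1,n)$}\label{sec:bidegree}

The upper bound needs just one more lemma. For $0\le k\le n$, define the
homogeneous ideal
\[
\fa_k=\{f\in S:f\,\theta_{n-k+1}\cdots\theta_n\in\cJ_G\}.
\]
Every monomial of bi-degree $(i,k)$ can be permuted into
$\pm x^\alpha\theta_{n-k+1}\cdots\theta_n$, and $\cJ_G$ is $\fS_n$-stable. Hence
\begin{equation}\label{eq:vanish}
\cSR_G^{i,k}=0\qquad\text{for }i>\tdeg\fa_k.
\end{equation}

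\begin{lemma}\label{lem:relations}
For any $G=G(m,p,n)$, the ideal $\fa_k$ satisfies the hypotheses of
Lemma~\ref{lem:weights} with $l=n-k$, $c=m-1$ and all weights equal to $1$.
\end{lemma}

\begin{proof}
For $r\ge1$, both $P_r$ and $\sum_ax_a^{m-1}y_a^{r-1}\theta_a$ are invariant. Thus
$P_r\in\fa_k$, and $\sum_ax_a^{m-1}F(y_a)\theta_a\in\cJ_G$ for every $F\in S[t]$.
For $F(t)=\prod_{j\le l}(t-y_j)$ the terms with $a\le l$ vanish, which leaves
\[
q_{l+1}\theta_{l+1}+\cdots+q_n\theta_n\in\cJ_G.
\]
Multiplying by all of $\theta_{l+1},\ldots,\theta_n$ except $\theta_a$ gives
$q_a\in\fa_k$.
\end{proof}

For the lower bound we use the co-exponents $e_j^*=m(j-1)+1$ and the operators
\[
\iota_j=\sum_{a=1}^nx_a^{e_j^*}\partial_{\theta_a}\qquad(j\ge1).
\]

\begin{lemma}\label{lem:stable}
For any $G=G(m,p,n)$, the operators $\iota_j$ and $\dif$ map $\cJ_G$ into itself.
\end{lemma}

\begin{proof}
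Each is an anti-derivation which commutes with $G$ and does not lower total degree.
It therefore sends the generators of $\cJ_G$ into $\cJ_G$, and the Leibniz rule
does the rest.
\end{proof}

Let $\delta=(m-1,2m-1,\ldots,nm-1)$, so that $|\delta|=N_n$. For $f\in S$ put
\[
\lambda(f)=\sum_{\sigma\in\fS_n}\sgn(\sigma)\cdot
\bigl(\text{coefficient of }\sigma(x^\delta)\text{ in }f\bigr).
\]
Then $\lambda(x^\delta)=1$ and $\lambda(\sigma f)=\sgn(\sigma)\lambda(f)$.

\begin{lemma}\label{lem:lambda}
If $G=G(m,1,n)$, then $\lambda$ vanishes on $\cI_G$.
\end{lemma}

\begin{proof}
The ideal $\cI_G$ is spanned by products $x^\alpha f$, where $f$ is a homogeneous
symmetric polynomial of positive degree in $y_1,\ldots,y_n$. If some
$\sigma(x^\delta)$ occurs in $x^\alpha f$, then $|\alpha|<N_n$ and every $\alpha_a$
is congruent to $-1$ modulo $m$. Any $n$ distinct non-negative integers in this
residue class have sum at least $N_n$, so two entries of $\alpha$ are equal. A
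transposition then fixes $x^\alpha f$, which forces $\lambda(x^\alpha f)=0$.
\end{proof}

We can now prove the main theorem, which we first recall.

\begin{repB}
For $G=G(m,1,n)$ and integers $i,k\ge0$, we have $\cSH_G^{i,k}\ne0$ if and only if
$i+k+m\binom k2\le N_n$.
\end{repB}

\begin{proof}
We work in $\cSR_G$. If $\cSR_G^{i,k}\ne0$, then $k\le n$, and \eqref{eq:vanish}
together with Lemmas~\ref{lem:relations} and~\ref{lem:weights} gives
\[
i\le N_n+(m-1)k-m\binom{k+1}2=N_n-k-m\binom k2.
\]

Conversely, assume this inequality. Let $\epsilon=1$ if $m=1$, and $\epsilon=0$
otherwise. Since $N_n<m\binom{n+1}2$, and $N_n=\binom n2$ when $m=1$, the
inequality forces $k+\epsilon\le n$. Put $A=\{1+\epsilon,\ldots,k+\epsilon\}$ and
\[
\omega=x^\gamma\,\theta_{1+\epsilon}\cdots\theta_{k+\epsilon},\qquad\text{where}
\quad x^\gamma=x^\delta\Big/\prod_{j=1}^kx_{j+\epsilon}^{e_j^*}.
\]
For every $a\in A$ we have $\gamma_a=m(1+\epsilon)-2\ge0$. So $x^\gamma$ is a
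monomial which is fixed by the group $\fS_A$ of permutations of $A$, and
\[
\iota_k\cdots\iota_1\omega
=x^\gamma\det\bigl(x_{b+\epsilon}^{e_j^*}\bigr)_{1\le b,j\le k}
=\sum_{\sigma\in\fS_A}\sgn(\sigma)\,\sigma(x^\delta).
\]
The functional $\lambda$ takes the value $k!\ne0$ on this polynomial. By
Lemmas~\ref{lem:stable} and~\ref{lem:lambda}, $\omega\notin\cJ_G$. Finally
$|\gamma|=N_n-k-m\binom k2\ge i$, so $\omega$ has a monomial divisor of bi-degree
$(i,k)$. This divisor also lies outside $\cJ_G$.
\end{proof}

\section{Total degree bounds for $G(m,p,n)$}\label{sec:total}

In this section $G=G(m,p,n)$, and we write
\[
e=m/p,\qquad u=(x_1\cdots x_n)^e,\qquad N=\deg\Delta_G=N_{n-1}+ne-1.
\]
We quote two classical facts.
\begin{itemize}
\item (Shephard--Todd \cite{ST}) The ideal $\cI_G$ is generated by
$P_1,\ldots,P_{n-1}$ and $u$.
\item (Steinberg \cite[Thm.~1.3]{Steinberg}) The harmonic polynomials, that is, the
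elements of $\cSH_G\cap S$, are the $\partial_g\Delta_G$ with $g\in S$. Moreover,
$\partial_g\Delta_G=0$ if and only if $g\in\cI_G$.
\end{itemize}
For $p>1$, Lemma~\ref{lem:weights} handles $k$-forms with $k\ge3$, a direct
calculation handles $1$-forms, and exactness of $\dif$ then handles $2$-forms.

\begin{lemma}\label{lem:three}
If $m\ge2$, $k\ge3$ and $i+k\ge N$, then $\cSR_G^{i,k}=0$.
\end{lemma}

\begin{proof}
We may assume $k\le n$. Put $l=n-k$. Apply Lemma~\ref{lem:filter} to $u\in\fa_k$,
listing first the $e$ factors $x_1$, then the $e$ factors $x_2$, and so on. This
gives
\[
\tdeg\fa_k\le\max_{1\le b\le n}\bigl(be-1+\tdeg(\fa_k+\langle x_b\rangle)\bigr).
\]
Now set $x_b=0$ in the relations of Lemma~\ref{lem:relations}, and apply
Lemma~\ref{lem:weights} in the other $n-1$ variables.

If $b\le l$, the factor $y_a-y_b$ of $q_a$ becomes $x_a^m$. So \eqref{eq:bound}
applies with the same $k$ and with $c=2m-1$, and
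\[
\tdeg(\fa_k+\langle x_b\rangle)\le N_{n-1}-k-\tfrac12mk(k-3)\le N_{n-1}-k.
\]
In this case $be-1<ne-1$. If $b>l$, then \eqref{eq:bound} applies with $k-1$ in
place of $k$ and with $c=m-1$, and
\[
\tdeg(\fa_k+\langle x_b\rangle)\le N_{n-1}-(k-1)-m\binom{k-1}2<N_{n-1}-k.
\]
Hence $\tdeg\fa_k<N-k$, and \eqref{eq:vanish} finishes the proof.
\end{proof}

The next lemma is essentially \cite[Lem.~7.1]{SW2}, and we follow the approach
taken there.

\begin{lemma}\label{lem:one}
Suppose $p>1$, $n\ge2$ and $G\ne G(2,2,2)$. If $i\ge N-1$, then
$\cSH_G^{i,1}\subset K\,\dif\Delta_G$.
\end{lemma}

\begin{proof}
Let $\eta=\sum_a\eta_a\theta_a\in\cSH_G^{i,1}$. Each $\eta_a$ is harmonic. So
$\eta=0$ if $i>N$, and otherwise $\eta_a=\partial_{g_a}\Delta_G$ with $g_a$
homogeneous of degree $N-i\in\{0,1\}$. Put $\xi=\sum_ag_a\partial_{x_a}$. For
$f\in\{u,P_1\}$ we have $0=\partial_{\dif f}\,\eta=\partial_{\xi(f)}\Delta_G$, so
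$\xi(f)\in\cI_G$.

First suppose the $g_a$ are linear, say $g_a=\sum_bc_{ab}x_b$. From
$\xi(u)\in\cI_G$ we get
\[
v:=\sum_{a\ne b}c_{ab}\,u\,x_b/x_a\in\cI_G.
\]
We claim that $c_{ab}=0$ for $a\ne b$.

If $m\ge3$, then $e+1<m$. The distinct monomials $ux_b/x_a$ then lie outside the
monomial ideal $\langle u,y_1,\ldots,y_n\rangle\supset\cI_G$, and the claim
follows. If $m=2$, then $e=1$ and $n\ge3$. Write $v=cu+\sum_rh_rP_r$ with $c\in K$
and $h_r\in S$. Keep only the monomials which are even in $x_a$ and $x_b$ and odd in
every other variable, and divide by $u/(x_ax_b)$. This puts $c_{ab}y_b+c_{ba}y_a$
in the ideal generated by the $P_r$. By degree it is a scalar multiple of $P_1$, so
it is zero because $n\ge3$. This proves the claim.

Now $\xi(P_1)=m\sum_ac_{aa}y_a$ lies in $KP_1+uS$. No $y_a$ is divisible by $u$, so
the $c_{aa}$ are all equal. Thus $\xi$ is a scalar multiple of
$\sum_ax_a\partial_{x_a}$, and $\eta\in K\,\dif\Delta_G$.

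If the $g_a$ are constant, the same argument applies to $x_1\xi$. It shows that
$x_1\xi$ is a scalar multiple of $\sum_ax_a\partial_{x_a}$. As $n\ge2$, this forces
$\xi=0$ and $\eta=0$.
\end{proof}

\begin{repC}
Let $G=G(m,p,n)\ne G(2,2,2)$. The total degrees occurring in $\cSH_G$ are exactly
$0,1,\ldots,N$, and the component of total degree $N$ is spanned by $\Delta_G$ and
$\dif\Delta_G$.
\end{repC}

\begin{proof}
The derivatives of $\Delta_G$ realize the degrees $0,\ldots,N$. Since
$G(m,p,1)=G(e,1,1)$, we may assume that $p=1$ or $n\ge2$. We may also assume $N>0$,
since otherwise $G$ is trivial and $\cSH_G=K$. Fix $D\ge N$ and put
$C^k=\cSH_G^{D-k,k}$. By Steinberg's theorem, $C^0=K\Delta_G$ if $D=N$, and $C^0=0$
if $D>N$. It remains to show that $C^1=\dif C^0$ and that $C^k=0$ for $k\ge2$.

The operators $\dif$ and $\iota_1$ are adjoint to each other and preserve $\cJ_G$
by Lemma~\ref{lem:stable}, so both preserve $\cSH_G$. The derivation
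$\dif\iota_1+\iota_1\dif$ fixes every $x_a$ and $\theta_a$, so it acts on $C^k$ as
multiplication by $D\ne0$. Therefore the complex $(C^\bullet,\dif)$ is exact, as in
\cite[Thm.~1.10]{SW2}.

If $p=1$, then $C^k=0$ for $k\ge2$ by Theorem~\ref{thm:B}, and exactness gives
$C^1=\dif C^0$. If $p>1$, then $C^k=0$ for $k\ge3$ by Lemma~\ref{lem:three}, and
$\dif C^1=0$ by Lemma~\ref{lem:one}. Exactness gives $C^2=\dif C^1=0$ and
$C^1=\dif C^0$.
\end{proof}

\begin{remark}\label{rem:222}
The conjecture \cite[Conj.~1.16]{SW2} asserts that the top total degree is
$\deg\Delta_G$ and that $G$ acts on the top component by the determinant. For
$G(m,p,n)\ne G(2,2,2)$ this follows from Theorem~\ref{thm:C}, because $\Delta_G$
transforms by the determinant and $\dif$ commutes with $G$. In the coordinates
$x_1\pm x_2$, the group $G(2,2,2)$ is a product of two copies of $G(2,1,1)$, each of
whose super coinvariant algebras has basis $1,x,\theta$. So its top total degree is
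$2=\deg\Delta_G$. The top component is four-dimensional, as noted in
\cite[\S7]{SW2}, and the group again acts on it by the determinant.
\end{remark}

\end{document}
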